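\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\argmin}{\mathop{\mathrm{argmin}}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathrm{P}}
\def\E{\mathrm{E}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cT{\mathcal{T}}
\def\one{\mathbf{1}}
\def\sg{\varsigma}
\def\eps{\varepsilon}
\def\sign{\mathrm{sign}}
\def\conv{\mathrm{conv}}

\title{The Uniqueness Threshold for the Lasso with Discrete Predictors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Continuously distributed predictors give a unique lasso solution almost surely, whatever the number of observations $n$ and of variables $p$. What happens when the predictors are discrete? We answer this for independent entries from a centered, finitely supported law. For every fixed response $y$, the whole lasso path is unique with high probability if $\log p$ is below a small multiple of $\|y\|_2^2/\|y\|_\infty^2$, and it is not unique if $\log p$ is above a large multiple, up to additive terms of order $\log n$.

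For symmetric laws we find the sharp threshold, an explicit entropy of $y/\|y\|_\infty$. We also treat responses from a sparse linear model. With $\pm1$ predictors, Gaussian noise and a fixed signal, the threshold is $\log p\sim n/(4\log n)$.
\end{abstract}

\section{Introduction}

For a response $y\in\R^n$, predictors $X\in\R^{n\times p}$ and $\lambda>0$, a lasso solution is any
\begin{equation}\label{eq:lasso}
\hat\beta\in\argmin_{\beta\in\R^p}\ \frac12\|y-X\beta\|_2^2+\lambda\|\beta\|_1 .
\end{equation}
Tibshirani (2013), building on Rosset et al.\ (2004) and others, showed that $\hat\beta$ is unique when the columns of $X$ are in general position, and hence almost surely when $X$ has a density. Ali and Tibshirani (2019) extended this to the generalized lasso. Ewald and Schneider (2020) and Schneider and Tardivel (2022) characterized the matrices for which uniqueness holds at all $y$, and Zhang et al.\ (2015) characterized uniqueness of a given solution.

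These results leave open what happens for discrete random predictors. Uniqueness at all $y$ is then too much to ask: Schneider and Tardivel point out that it fails for \emph{every} $\pm1$ matrix with $p>n$. The positive results that we know of concern tuning parameters, or noiseless signals, for which the solution is sparse (Mendelson et al., 2007; Wainwright, 2009; Cand\`es and Plan, 2009; Mesforush and Parhi, 2026). They do not follow the path down to small $\lambda$, where as many as $n$ variables can be active. This leaves two questions.
\begin{itemize}
\item For the response actually observed, is the solution likely to be unique at every $\lambda$?
\item If so, how large can $p$ be before this stops being true?
\end{itemize}

Consider $\pm1$ predictors. Our results show that for $y=(1,0,\ldots,0)^T$, polynomially many columns destroy uniqueness. For $y=(1,\ldots,1)^T$, it survives up to $p=2^{(1-\eps)n}$. For Gaussian $y$, it is lost at $p=\exp\{(1/4+o(1))n/\log n\}$. The cause of failure is the same each time. We always have $\|\beta\|_1\ge\|X\beta\|_\infty$, and with enough columns, equality at the optimal fit can be achieved in many ways. The main work is to show that no other coincidence among the discrete columns causes a tie earlier.

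Section \ref{sec:when} states the results and proves non-uniqueness. Section \ref{sec:path} proves uniqueness, Section \ref{sec:linear} treats the linear model and intercepts, and Section \ref{sec:disc} contains some discussion. Three technical proofs are in the appendix.

Our notation is as follows. We write $|x|$ for the Euclidean norm, $X_j$ for a column, and $X_S$, $X_{-S}$ for the columns inside and outside $S$. Positive constants $c,C$ may change from line to line. They may depend on the entry law and on the fixed parameters of the theorems, but not on $n$, $p$ or $y$. Throughout, $n$ is sufficiently large, and $o(1)$ terms are uniform in the same sense.

\section{When do discrete predictors give a unique solution?}\label{sec:when}

\subsection{The threshold}

The entries of $X$ are i.i.d.\ from a finitely supported law $\nu$ with mean zero and variance $\tau^2>0$. We scale $\nu$ so that its largest atom in absolute value has modulus 1, and write $J=[\ell_-,\ell_+]$ for the convex hull of its support. Let
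\[
\Lambda(z)=\log\int e^{zx}\,d\nu(x),\qquad m=\Lambda',\qquad I(x)=\sup_z\,\{zx-\Lambda(z)\}.
\]
On vectors, $m$ acts coordinatewise, while $\Lambda$ and $I$ are summed over coordinates. Define
\[
k(y)=\frac{|y|^2}{\|y\|_\infty^2}\qquad\text{and, for symmetric $\nu$,}\qquad
H(y)=\sum_{i=1}^n I\Big(\frac{y_i}{\|y\|_\infty}\Big),
\]
with $k(0)=H(0)=0$. For $\pm1$ entries, $I(x)=\frac{1+x}2\log(1+x)+\frac{1-x}2\log(1-x)$.

Let $\cE=\{j:|X_j\cdot(y-X\hat\beta)|=\lambda\}$ be the equicorrelation set. We call the path \emph{nondegenerate} if $X_\cE$ has linearly independent columns for every $\lambda>0$. The solution is then unique for every $\lambda>0$ (Tibshirani, 2013, Lemma 2).

\begin{theorem}\label{thm:fixed}
Fix $A>0$ and $\eps\in(0,1)$. There are constants $c_0=c_0(\nu)>0$ and $C_0=C_0(\nu,A)$ such that, for all large $n$, all $p$ and all fixed $y\ne0$, each of the following holds with probability at least $1-n^{-A}$.
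\begin{itemize}
\item[(i)] If $\log p\le c_0k(y)-C_0\log n$, the path is nondegenerate.
\item[(ii)] If $\log p\ge C_0(k(y)+\log n)$, then for all small $\lambda>0$ there are two solutions with disjoint nonempty supports.
\item[(iii)] If $\nu$ is symmetric, the conclusions of (i) and (ii) hold, respectively, when
\[
\log p\le(1-\eps)H(y)-C_0\log n\qquad\text{and}\qquad \log p\ge H(y)+C_0\log n.
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:linear}
Let $y=X\beta^0+g$, where $g\sim N(0,I_n)$ is independent of $X$, and $\beta^0$ is deterministic with $s$ nonzero entries and $\|\beta^0\|_\infty=O(1)$. Fix $\eps\in(0,1)$. Each of the following holds with probability tending to one.
\begin{itemize}
\item[(i)] If $\log p\le cn/(s+\log n)$, for a suitable $c=c(\nu)>0$, the path is nondegenerate.
\item[(ii)] If $\nu$ is symmetric, $s=o(\log n)$, and $\log p\le(1-\eps)n/(4\tau^2\log n)$, the path is nondegenerate.
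\item[(iii)] If $\nu$ is symmetric, the nonzero entries of $\beta^0$ do not change with $n$, and $\log p\ge(1+\eps)n/(4\tau^2\log n)$, the solution is not unique for any sufficiently small $\lambda>0$.
\end{itemize}
\end{theorem}

\noindent{\it Remark.} A condition like $\log p\le ck(y)$ also appears in estimates of the optimal \emph{value} of a random linear program; see Bakhshi et al.\ (2024) and Abdalla et al.\ (2026).

\subsection{Basic facts}

Put $t=1/\lambda$. The scaled residual $u(t)=t(y-X\hat\beta)$ is the projection of $ty$ onto
\[
Q=\{u:|X_j\cdot u|\le1\text{ for all }j\},
\]
and $ty-u(t)$ lies in the span of $X_\cE$. Some solution has linearly independent active columns (Tibshirani, 2013, Section 5.2). Deleting columns that are inactive in some solution does not change $u(t)$.

Since $\nu$ has finite support, $I$ is continuous on $J$, and for $z\in\R$ and $x\in J$,
\begin{equation}\label{eq:facts}
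\begin{gathered}
I(m(z))=zm(z)-\Lambda(z)\asymp\min(z^2,1),\qquad zm(z)\asymp\min(z^2,|z|),\\
I(x)\asymp x^2,\qquad 0<\Lambda''(z)\le\min(1,Ce^{-c|z|}).
\end{gathered}
\end{equation}
Also $I(x)\sim x^2/(2\tau^2)$ as $x\to0$. Let $\xi\in\R^n$ have i.i.d.\ entries from $\nu$. For $\theta\in\R^n$, the tilted law $\P_\theta$ is the product law with mean $m(\theta)$ defined by
\begin{equation}\label{eq:tilt}
\P(\xi=x)=\P_\theta(\xi=x)\exp\{-I(m(\theta))-\theta\cdot(x-m(\theta))\}.
\end{equation}
We have $\theta\cdot x\le\Lambda(\theta)+I(x)$, with equality only at $x=m(\theta)$.

For $w\ne0$, the function $\kappa\mapsto I(m(\kappa w))$ increases on $[0,\infty)$ from 0 to $-\log\P(w\cdot\xi=\max_{J^n}w\cdot x)$. If $h>0$ is below this limit, the unique maximizer of $w\cdot x$ over $\{I\le h\}$ is the point $m(\kappa w)$ with $I(m(\kappa w))=h$. We call this the \emph{interior case}. Otherwise, in every maximizer, $x_i$ is the endpoint of $J$ with the sign of $w_i$ whenever $w_i\ne0$.

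\subsection{Non-uniqueness}\label{sec:nonunique}

The next lemma is a variant of estimates going back to Dyer et al.\ (1992); see also Gatzouras and Giannopoulos (2009), Hayakawa et al.\ (2023) and Brazitikos and Pafis (2026). Appendix \ref{app:hull} proves the form we need.

\begin{lemma}\label{lem:hull}
There is $K_0=K_0(\nu)$ such that, with $h_0=\log p-K_0\log n$, the convex hull of any prescribed set of at least $p/3$ columns contains $\{x:I(x)\le h_0\}$ with probability at least $1-e^{-n}$.
\end{lemma}

Let $\|\cdot\|_\nu$ be the norm with unit ball $\conv(J^n\cup-J^n)$. For symmetric $\nu$ this is $\|\cdot\|_\infty$. Let $f=f_\lambda$ minimize $\frac12|y-f|^2+\lambda\|f\|_\nu$. Since $\|X\beta\|_\nu\le\|\beta\|_1$,
\begin{equation}\label{eq:relax}
X\beta=f\ \text{ and }\ \|\beta\|_1\le\|f\|_\nu\quad\Longrightarrow\quad\beta\text{ solves \eqref{eq:lasso}}.
\end{equation}
Write $f=L_+x_+-L_-x_-$ with $x_\pm\in J^n$, $L_\pm\ge0$ and $L_++L_-=\|f\|_\nu$. We may replace $(x_{+,i},x_{-,i})$ by
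\[
\frac{f_i\,(\ell_+,\ell_-)}{L_+\ell_+-L_-\ell_-}\quad\text{if }f_i\ge0,\qquad
\frac{|f_i|\,(\ell_-,\ell_+)}{L_-\ell_+-L_+\ell_-}\quad\text{if }f_i<0.
\]
Both denominators are at least $c\|f\|_\infty$, so $I(x_\pm)\le Ck(f)$. For symmetric $\nu$ we get $I(x_\pm)=H(f)$.

Now $f\to y$ as $\lambda\to0$. Under either non-uniqueness hypothesis of Theorem \ref{thm:fixed}, we therefore have $I(x_\pm)\le h_0$ for all small $\lambda$. Apply Lemma \ref{lem:hull} to two disjoint halves of the columns. By \eqref{eq:relax}, each half supports a nonzero solution. This proves part (ii) and the second assertion of part (iii).

\section{Uniqueness along the whole path}\label{sec:path}

We treat two settings at once. Either $y$ is fixed and $S=\emptyset$, or $y$ is as in Theorem \ref{thm:linear} and $S=\mathrm{supp}(\beta^0)$ has at most $n/\log n$ elements. Columns outside $S$ are called \emph{null}; they are independent of $(y,X_S)$. The following lemma contains the remaining assertions of Theorem \ref{thm:fixed}.

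\begin{lemma}\label{lem:main}
There are $c_0=c_0(\nu)>0$ and $K=K(\nu,A)\ge1$ with the following property. Put $h=\log p+K\log n$, and consider the condition
\begin{equation}\label{eq:cond}
h\le c_0\inf_b k(y-X_Sb),\quad\text{or}\quad \nu\text{ is symmetric and }h\le(1-\eps)\inf_bH(y-X_Sb).
\end{equation}
The probability that \eqref{eq:cond} holds and the path is degenerate is at most $n^{-A}$.
\end{lemma}

We may assume $\log n\le h\le Cn$. The proof first replaces the path by a finite grid, and then locates $u(t)$ near a point that does not depend on the null columns. This leaves few enough candidates for $u(t)$ to rule out arithmetic structure in it. Without such structure, ties are unlikely.

\subsection{Reduction to a grid}

The path can move at arbitrarily large $t$, but the next lemma shows that a polynomial grid suffices. It is proved in Appendix \ref{app:grid}.

\begin{lemma}\label{lem:grid}
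There is $C_1=C_1(\nu)$ such that, for every $y$, $M\ge1$ and $\delta\in(0,1)$, there is a set $\cT\subset[0,\infty)$ of size at most $n^{C_1}M/\delta$, not depending on $X$, with this property. If $Q\subseteq\{|u|\le M\}$, then every $t>0$ has some $t'\in\cT$ with $|u(t)-u(t')|\le\delta/\sqrt n$.
\end{lemma}

Define $\cE_\delta(u)=\{j:|X_j\cdot u|\ge1-\delta\}$, and call $\sign(X_j\cdot u)X_j$ a \emph{signed column}. Suppose that $X_\cE$ has dependent columns at $t$. Taking the inner product of a dependence with $u(t)$ shows that its signed columns are affinely dependent. They also belong to $\cE_\delta(u(t'))$, with the same signs. It is thus enough to show that
\begin{equation}\label{eq:goal}
\text{for all $t\in\cT\setminus\{0\}$, the signed columns in $\cE_\delta(u(t))$ are affinely independent.}
\end{equation}

\subsection{Locating the residual}

Let $\cK=\{x:I(x)\le h\}$, and let $u^*$ be the projection of $ty$ onto
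\[
Q^*=\{u:|u\cdot x|\le1\text{ for }x\in\cK,\ \ |X_j\cdot u|\le1\text{ for }j\in S\}.
\]
Under \eqref{eq:cond} we have $y\neq0$, so $u^*\ne0$. The normal cone of $Q^*$ at $u^*$ gives
\begin{equation}\label{eq:normal}
ty-u^*=\mu_+x_+-\mu_-x_-+X_Sb.
\end{equation}
Here $x_\pm$ maximizes $\pm u^*\cdot x$ over $\cK$, and $u^*\cdot X_Sb=\|b\|_1$. The multipliers satisfy $\mu_\pm\ge0$, with $\mu_\pm>0$ only if $\pm u^*\cdot x_\pm=1$. For symmetric $\nu$ we take $\mu_-=0$ and $x_-=-x_+$. All of these quantities are determined by $(t,y,X_S)$.

\begin{lemma}\label{lem:ref}
Under \eqref{eq:cond}, both maximizers are in the interior case: $x_\pm=m(\theta^*_\pm)$ and $I(x_\pm)=h$, with $\theta_\pm^*$ a positive multiple of $\pm u^*$. Moreover $\|\theta^*_\pm\|_\infty\le C$, and $x_\pm\in J_0^n$ for a fixed compact interval $J_0=-J_0$ in the interior of $J$.
\end{lemma}

\begin{proof}
Let $r=ty-X_Sb=u^*+\mu_+x_+-\mu_-x_-$. Since $k$ and $H$ are scale invariant, \eqref{eq:cond} applies to $r$.

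Suppose the first alternative in \eqref{eq:cond} holds. For a small constant $\eta=\eta(\nu)$, \eqref{eq:facts} gives $I(m(\pm\eta u^*/\|u^*\|_\infty))\ge ck(u^*)$. Hence if $k(u^*)>C'h$, for a suitable $C'=C'(\nu)$, we are in the interior case with $\|\theta^*_\pm\|_\infty\le\eta$, and the lemma follows.

Suppose instead that $k(u^*)\le C'h$, and choose $i$ with $|u_i^*|=\|u^*\|_\infty$. Then $x_{\pm,i}$ has the sign of $\pm u_i^*$ and modulus at least $c$. This is clear outside the interior case. In the interior case it follows from $h\le C|\theta_\pm^*|^2\le CC'h\|\theta_\pm^*\|_\infty^2$. Since $|x_\pm|\le C\sqrt h$, we obtain
\[
\|r\|_\infty\ge c\,(\|u^*\|_\infty+\mu_++\mu_-),\qquad |r|\le C\sqrt h\,(\|u^*\|_\infty+\mu_++\mu_-).
\]
Thus $k(r)\le C(\nu)h$, which is impossible for small $c_0$.

Now suppose the second alternative holds, so that $r=u^*+\mu_+x_+$. Outside the interior case, $|x_{+,i}|=1$ on the support of $u^*$ and $\|r\|_\infty\ge\mu_+$. Then $|r_i|/\|r\|_\infty\le|x_{+,i}|$ for all $i$, giving the contradiction $H(r)\le h$.

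In the interior case, put $\vartheta=\|\theta_+^*\|_\infty$. The function $m(z)/z$ is positive, continuous, and eventually decreasing to zero. So for large $\vartheta$ we have $z/\vartheta\le m(z)/m(\vartheta)$ on $[0,\vartheta]$, and hence $m(\vartheta)|r_i|/\|r\|_\infty\le|x_{+,i}|$. As $I(x)/x^2$ extends to a positive continuous function on $[-1,1]$ and $m(\vartheta)\to1$, a sufficiently large $\vartheta$ would give $h\ge(1-\eps/2)H(r)$. This contradicts \eqref{eq:cond}, so $\vartheta\le C$.
\end{proof}

For $u\neq0$, rescale by setting
\[
a=\sqrt h/|u|,\qquad v=v(u)=au.
\]
Let $v^*$ satisfy $|v^*|=\sqrt h$ and $\|v^*\|_\infty\le C$. We call $u$ \emph{regular relative to $v^*$} if
\begin{itemize}
\item[(R1)] $|u\cdot x|\le1$ whenever $I(x)\le h_0$;
\item[(R2)] $u\cdot x\ge1$ for some $x\in J_0^n$ with $|x|^2\le Ch$;
\item[(R3)] $|v-v^*|\le C\log n$.
\end{itemize}
The constants here are fixed by the next lemma. We call $u$ \emph{regular} if this holds for some $v^*$. In that case $-u$ is regular too.

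By (R2), there is a unique $\rho>0$ such that $\theta=\rho v$ satisfies $u\cdot m(\theta)=1$. We call $\theta$ the \emph{tilt} of $u$, and put $h_u=I(m(\theta))$. Then $a=v\cdot m(\theta)\le Cn$. Also $h_u\ge h_0$, since otherwise a slightly larger $\rho$ would violate (R1).

\begin{lemma}\label{lem:regular}
Suppose that \eqref{eq:cond} holds, that $u^*\in Q$, and that the convex hull of the null columns contains $\{I\le h_0\}$. Then $u=u(t)$ either equals $u^*$ or is regular relative to $v(u^*)$.
\end{lemma}

\begin{proof}
Property (R1) follows from $u\in Q$. Since $|u-ty|\le|u^*-ty|$ and $u\cdot X_Sb\le\|b\|_1$, \eqref{eq:normal} gives
\[
\tfrac12|u-u^*|^2\le(ty-u^*)\cdot(u-u^*)\le\mu_+(u\cdot x_+-1)+\mu_-(-u\cdot x_--1).
\]
If $u\ne u^*$, then $w=\sg u$ satisfies $w\cdot x_\sg\ge1$ for some sign $\sg$. This gives (R2).

Let $\theta$ be the tilt of $w$, and write $\theta^*=\theta_\sg^*$. Then $\theta\cdot x_\sg\ge\theta\cdot m(\theta)=\Lambda(\theta)+h_w$, so
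\[
\Lambda(\theta)-\Lambda(\theta^*)-m(\theta^*)\cdot(\theta-\theta^*)=\Lambda(\theta)-\theta\cdot x_\sg+h\le h-h_0\le C\log n.
\]
By convexity and $\|\theta^*\|_\infty\le C$, the left side is at least $c\sum_i\min(|\theta_i-\theta_i^*|^2,|\theta_i-\theta_i^*|)$. Hence $|\theta-\theta^*|\le C\log n$. Since $|\theta^*|\ge c\sqrt h$, normalizing both vectors gives (R3), and also $\|v(u^*)\|_\infty\le C$.
\end{proof}

\subsection{Ruling out arithmetic structure}

We measure structure by a version of the least common denominator of Rudelson and Vershynin (2008). Put $\alpha=n^{1/100}$, $\Omega=n^{1/10}$, and
\[
D(u)=\inf\{\omega\ge\Omega:\mathrm{dist}(\omega v,\Z^n)\le\alpha\}.
\]
The next lemma compares the chance that a column nearly meets the constraint $u\cdot\xi\le1$ with the chance that it violates it. The proof is in Appendix \ref{app:tail}.

\begin{lemma}\label{lem:tail}
Let $u$ be regular with tilt $\theta=\rho v$. Put $Z=v\cdot\xi-a$, $\sigma^2=\mathrm{Var}_\theta(Z)$ and $\pi_u=e^{-h_u}/\sigma$. Fix $B'\ge1$.
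\begin{itemize}
\item[(i)] We have $\rho\le C\log n$, $|\theta|\le Ch$ and $\sigma\ge c$. All but $C\log^2n$ coordinates satisfy $|\theta_i|\le C$.
\item[(ii)] $\P(Z\ge\log^{-2}n)\ge n^{-o(1)}\pi_u$.
\item[(iii)] If $\max(1/D(u),n^{-B'})\le\eta\le\log^{-2}n$, then $\P(|Z|\le\eta)\le n^{o(1)}\pi_u\min(1,\eta\Omega)$.
\end{itemize}
\end{lemma}

The factor $\pi_u$ cancels in the ratio of (iii) to (ii). This is why the following union bound works even when $p$ is exponentially large.

\begin{lemma}\label{lem:structure}
Fix $v^*$, $B'\ge1$ and $0<\gamma\le1/(20B')$. With probability at least $1-e^{-\sqrt n}$, no $u$ that is regular relative to $v^*$ has all three of these properties:
\begin{itemize}
\item $D(u)\le n^{B'}$;
\item $|v\cdot X_j|\le a$ for every null $j$;
\item $|v\cdot X_j|\ge a-n^{-B'}$ for at least $(1-\gamma)n$ null $j$.
\end{itemize}
\end{lemma}

\begin{proof}
{\it Step 1: classes.} Consider the regular $u$ with $D=D(u)\le n^{B'}$. For each, choose $z\in\Z^n$ with $|Dv-z|\le\alpha$. For $\sg=\pm$, let $\theta_\sg=\sg\rho_\sg v$ be the tilt of $\sg u$, and set
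\[
\bar\rho_\sg=\lfloor n\rho_\sg\rfloor/n,\qquad c_\sg=m(\sg\bar\rho_\sg v^*),\qquad b_\sg=a-\sg v\cdot c_\sg.
\]
By (R3) and Lemma \ref{lem:tail}(i), $|m(\theta_\sg)-c_\sg|\le C\log^2n$.

Partition these $u$ according to $z$, $\lfloor nD\rfloor$, $\bar\rho_\pm$ and $\lfloor n^{B'}b_\pm\rfloor$. The labels other than $z$ take $n^{O(1)}$ values. Given $\lfloor nD\rfloor$, (R3) confines $z$ to a fixed ball of radius $R=CD\log n$. The number of integer points in this ball is at most
\begin{equation}\label{eq:count}
\min\big\{(2n+1)^{4R^2},\ (C+CR/\sqrt n)^n\big\}.
\end{equation}
The first bound holds because two such points differ by an integer vector of $\ell_1$ norm at most $4R^2$. The second is a volume bound.

Choose a representative $u'$ of each class, independently of the null columns, and from now on write $D=D(u')$. Any $u$ in the class has $|v-v'|\le3\alpha/D$, and
\begin{equation}\label{eq:compare}
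(\sg v\cdot X_j-a)-(\sg v'\cdot X_j-a')=\sg(v-v')\cdot(X_j-c_\sg)-(b_\sg-b'_\sg).
\end{equation}

{\it Step 2: exceptional columns.} Put $T=n^{1/100}$. For fixed $\zeta\in\R^n$, Markov's inequality gives
\[
\P\big(\zeta\cdot\xi\ge\Lambda(\zeta)+\log p+T^2/10\big)\le e^{-T^2/10}/p.
\]
So the probability that at least $n^{0.99}$ null columns satisfy this inequality is at most $\exp(-n^{1.01}/10)$. The function $\zeta\cdot X_j-\Lambda(\zeta)$ is $2\sqrt n$-Lipschitz in $\zeta$, and the ball $|\zeta|\le n^2$ has a $(1/n)$-net of size $e^{Cn\log n}$. Therefore, with probability at least $1-e^{-n}$, for every $|\zeta|\le n^2$ at most $n^{0.99}$ null columns satisfy
\begin{equation}\label{eq:exc}
\zeta\cdot X_j-\Lambda(\zeta)\ge\log p+T^2/9.
\end{equation}
We work on this event.

Let $e$ be a unit vector, and suppose that $\sg v\cdot X_j\ge a-\log^{-2}n$ and $e\cdot(X_j-c_\sg)>T$. For $\zeta=\theta_\sg+Te$, the bound $\Lambda''\le1$ gives
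\[
\zeta\cdot X_j-\Lambda(\zeta)\ge h_0-1+Te\cdot(X_j-m(\theta_\sg))-T^2/2\ge\log p+T^2/3.
\]
So \eqref{eq:exc} holds. Apply this to $u$ and $u'$, to both signs $\sg$, and to both unit vectors $e$ parallel to $v-v'$. Apart from at most $8n^{0.99}$ null columns, \eqref{eq:compare} then has modulus at most $4\alpha T/D$ whenever $\sg v\cdot X_j\ge a-\log^{-2}n$ or $\sg v'\cdot X_j\ge a'-\log^{-2}n$.

Put $\eta=5\alpha T/D$, which is less than $\log^{-2}n$, and define the disjoint sets
\[
W=\{x:\big||v'\cdot x|-a'\big|\le\eta\},\qquad U=\{x:|v'\cdot x|>a'+\eta\}.
\]
If some member of the class has the three listed properties, then at least $(1-2\gamma)n$ null columns lie in $W$, and at most $8n^{0.99}$ lie in $U$.

{\it Step 3: the union bound.} Lemma \ref{lem:tail}, applied to $u'$ and $-u'$, gives
\[
\kappa:=\P(\xi\in W)/\P(\xi\in U)\le n^{o(1)}\min(1,n^{0.12}/D).
\]
Extend the null columns to an infinite i.i.d.\ sequence, and consider the first $\lceil(1-2\gamma)n\rceil$ terms that fall in $W\cup U$. They lie in $W$ independently, each with probability $\kappa/(1+\kappa)$. On the event above, at most $8n^{0.99}$ of them lie in $U$. Its probability is therefore at most
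\[
\exp(n^{0.99+o(1)})\Big(\frac\kappa{1+\kappa}\Big)^{(1-3\gamma)n}.
\]

For $D\le n^{0.4}$, this is at most $\exp(-n^{1-o(1)})$, while \eqref{eq:count} allows only $\exp(n^{0.8+o(1)})$ classes. For $n^{0.4}<D\le n^{B'}$, the second bound in \eqref{eq:count} shows that the classes with a given $\lfloor nD\rfloor$ contribute at most
\[
\Big[n^{o(1)}\,Dn^{-0.4}\,(n^{0.12}/D)^{1-3\gamma}\Big]^n\le\big[n^{-0.28+3\gamma B'+o(1)}\big]^n\le n^{-n/10}.
\]
Summing over $\lfloor nD\rfloor$ completes the proof.
\end{proof}

\subsection{Ruling out ties}

\begin{proof}[Proof of Lemma \ref{lem:main}]
We use the bound of Rudelson and Vershynin (2008, Theorem 1.2): the least singular value of an $n\times n$ matrix with i.i.d.\ centered subgaussian entries is at most $\eta/\sqrt n$ with probability at most $C\eta+e^{-cn}$. Taking $\eta=0$ settles the case $p<n$. Assume $p\ge n$, and set
\begin{gather*}
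M=n^{A+3},\qquad B=2K_0+C_1+2A+12,\qquad \delta=n^{-B-2},\\
\gamma=1/(40B),\qquad K=C_1+2A+B+7.
\end{gather*}
Then $|\cT|\le n^{C_1+A+B+5}$ and $a\delta\le n^{-B}$ for regular $u$. On \eqref{eq:cond}, all of the following hold outside an event of probability $o(n^{-A})$.
\begin{itemize}
\item[(a)] A prescribed square submatrix containing $X_S$ has least singular value at least $n^{-A-2}$. Thus $Q\subseteq\{|u|\le M\}$, and $X_S$ has independent columns.
\item[(b)] The convex hull of the null columns contains $\{I\le h_0\}$.
\item[(c)] For every $t\in\cT\setminus\{0\}$ and every null $j$, we have $|X_j\cdot u^*|<1-\delta$.
\item[(d)] For every such $t$, Lemma \ref{lem:structure} holds for $v^*=v(u^*)$, with $B'=B$ and with $B'=2B$.
\item[(e)] In the linear model, $\|g\|_\infty\le\frac12(\log n)^{2/3}$.
\end{itemize}
For (c) and (d), condition on $(y,X_S)$. Item (c) then follows from a union bound, because $\sg u^*\cdot x_\sg\le1$ and Lemma \ref{lem:ref} give
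\[
\P(\sg u^*\cdot\xi\ge1-\delta)\le\exp\{\Lambda(\theta^*_\sg)-(1-\delta)\theta_\sg^*\cdot x_\sg\}\le e^{1-h}.
\]

We will delete a set $F$ of one or two columns and condition on $(y,X_{-F})$. This fixes $\cT$ and the scaled residual of the reduced problem. Null columns in $F$ keep their law and remain independent of the other column.

For columns in $F\cap S$, Bayes' rule shows that the rows of $X_{F\cap S}$ are conditionally independent. Consider the event $\|y-X_{-F}\beta^0_{-F}\|_\infty\le(\log n)^{2/3}$, which is determined by the conditioning and implied by (e). On it, each row takes each possible value with probability at least $n^{-o(1)}$. So a column in $F\cap S$ has independent entries giving mass at least $n^{-o(1)}$ to each atom, whether or not we also condition on the other column in $F$.

Suppose that (a)--(e) hold and \eqref{eq:goal} fails at some grid point, with $u=u(t)$. If $u=u^*$, then $\cE_\delta(u)\subseteq S$ by (c), contradicting (a). So $u$ is regular, by Lemma \ref{lem:regular}. Let $\cA\subseteq\cE_\delta(u)$ be the support of a solution with independent active columns. The affine dependence must involve an index outside $\cA$, and deleting such indices does not change $u$. There are three cases.

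\smallskip
{\it Case 1: $|\cE_\delta(u)|\le(1-\gamma/2)n$.} Some $j\in\cE_\delta(u)\setminus\cA$ has $X_j$ in the span $V$ of the other columns of $\cE_\delta(u)$. Both $u$ and $V$ can be computed from $(y,X_{-j})$.

We use the argument of Odlyzko (1988). On $V$, some $\gamma n/2$ coordinates are determined by the rest. By Lemma \ref{lem:tail}(i), $V$ thus has probability at most $e^{-cn}$ under the tilts of $u$ and $-u$. For null $j$, \eqref{eq:tilt} gives
\[
\P\big(X_j\in V,\ \big||X_j\cdot u|-1\big|\le\delta\ \big|\ y,X_{-j}\big)\le2e^{1-h_0}e^{-cn}.
\]
For $j\in S$, the same argument without tilting gives $\exp(-n^{1-o(1)})$. Since $pe^{-h_0}=n^{K_0}$, the sum over $j$ is at most $\exp(-n^{1-o(1)})$.

\smallskip
For the other cases we need a small ball bound. Let $\eta\in\{n^{-B},n^{-2B}\}$, and let $u$ be regular, determined by the conditioning, with $D(u)>1/\eta$. The conditional probability that a deleted column satisfies $\big||v\cdot X_j|-a\big|\le\eta$ is at most
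\[
q_j=n^{o(1)}e^{-h_0}\eta\Omega\quad(j\notin S),\qquad q_j=C\eta\Omega\quad(j\in S).
\]
The first bound is Lemma \ref{lem:tail}(iii). The second follows from Esseen's inequality \eqref{eq:esseen}, since the characteristic function there has modulus at most $\exp(-n^{-o(1)}\alpha^2)$ for $\Omega\le|\omega|\le1/\eta$. In total, $\sum_jq_j\le n^{K_0+2}\eta$.

\smallskip
{\it Case 2: $|\cE_\delta(u)|>(1-\gamma/2)n$ and $|\cE_\delta(u)\setminus\cA|\ge2$.} At least $(1-\gamma)n$ of these columns are null, so (d) gives $D(u)>n^B$. Delete two indices of $\cE_\delta(u)\setminus\cA$. Summing over possible pairs, with $\eta=n^{-B}$, bounds the probability by $n^{2K_0+4-2B}$.

\smallskip
{\it Case 3: $|\cE_\delta(u)|>(1-\gamma/2)n$ and $\cE_\delta(u)=\cA\cup\{j\}$.} The signed column $j$ is an affine combination of the signed columns in $\cA$, so $|X_j\cdot u|=1$ exactly. All columns of $\cE_\delta(u)$ therefore meet their constraints with equality, and (d) gives $D(u)>n^{2B}$. Deleting $j$ and summing, with $\eta=n^{-2B}$, bounds the probability by $n^{K_0+2-2B}$.

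\smallskip
Multiplying the three bounds by the grid size gives $O(n^{-A-3})$. So \eqref{eq:goal} holds with the required probability.
\end{proof}

\section{The linear model and intercepts}\label{sec:linear}

\subsection{Responses that depend on the predictors}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
For (i) and (ii) we may assume $p\ge n$, so that $s\le n/\log n$. An $n\times d$ matrix with independent isotropic subgaussian rows has all singular values $(1+o(1))\sqrt n$, with probability tending to one, when $d=o(n)$ (Vershynin, 2012, Theorem 5.39). Apply this to $[g,X_S/\tau]$, and use the Cauchy--Schwarz inequality in each row. Uniformly in $b$, the vector $r=(g+X_Sb)/\sqrt{1+\tau^2|b|^2}$ satisfies
\[
|r|^2=(1+o(1))n,\qquad r_i^2\le g_i^2+s/\tau^2.
\]
With probability tending to one, $\|g\|_\infty^2=(2+o(1))\log n$. Therefore
\[
\inf_bk(y-X_Sb)\ge\frac{cn}{s+\log n}.
\]
Since $h\le(K+1)\log p$, part (i) follows from Lemma \ref{lem:main} with $A=1$.

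Now let $s=o(\log n)$, so that $\|r\|_\infty\le L$ with $L^2=(2+o(1))\log n$. For any fixed $\eta\in(0,1)$, with probability tending to one, at most $n^{1-\eta^2/2}$ indices have $|g_i|>\eta L$. They contribute $o(n)$ to $|r|^2$, and all other indices have $|r_i|/L\le\eta+o(1)$. Letting $\eta\to0$ in $I(x)\sim x^2/(2\tau^2)$ gives
\[
H(r)\ge I(r/L)\ge(1-o(1))\frac n{4\tau^2\log n},
\]
uniformly in $b$. This proves (ii).

For (iii), fix a small $\eta>0$, and put $b=(1-\eta)\beta^0_S$ and $r=y-X_Sb=g+\eta X_S\beta_S^0$. Each of the finitely many possible rows of $X_S$ occurs in a positive fraction of the observations. Within each such group, the maxima of $g_i$ and of $-g_i$ are $\sqrt{2\log n}+o(1)$ in probability. Hence, with probability tending to one, $\|r\|_\infty$ is attained at a unique $i$, and $\sign(r_i)X_{ij}=\sign(\beta_j^0)$ for all $j\in S$.

It follows that $\|y\|_\infty=\|b\|_1+\|r\|_\infty$, attained only at $i$. For small $\lambda$, the minimizer $f$ of Section \ref{sec:nonunique} is then $f=X_Sb+r'$, where $r'=r-\lambda\,\sign(r_i)e_i$ and $e_i$ is the $i$th coordinate vector. It satisfies $\|f\|_\infty=\|b\|_1+\|r'\|_\infty$. The same splitting of coordinates as above gives
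\[
H(r)=(1+o(1))\,(1+\eta^2\tau^2|\beta^0|^2)\frac n{4\tau^2\log n}.
\]
So $H(r')\le h_0$ when $\eta$ and $\lambda$ are small. By Lemma \ref{lem:hull}, $r'/\|r'\|_\infty$ lies in the convex hull of each half of the null columns. By \eqref{eq:relax}, this gives two different solutions.
\end{proof}

\subsection{Uncentered predictors}

An unpenalized intercept removes the need for centering. This covers $0/1$ indicators and $0/1/2$ genotypes.

\begin{corollary}
Let $\nu$ be any finitely supported law with at least two atoms, and add an unpenalized intercept to \eqref{eq:lasso}. The solution is unique for all $\lambda>0$ under the hypothesis of Theorem \ref{thm:fixed}(i), with $k(y)$ replaced by $\inf_{b_0}k(y-b_0\one)$, and under the hypothesis of Theorem \ref{thm:linear}(i). The probabilities are as in those theorems.
\end{corollary}

\begin{proof}
Shifting all entries of $X$ changes only the intercept, so we may center and scale $\nu$. Replace $Q$ and $Q^*$ by their intersections with $\one^\perp$, and understand all dependence modulo $\one$. This affects the proof of Lemma \ref{lem:main} in three places.

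First, $\one$ is added to the spanning columns in Appendix \ref{app:grid} and in Case 1. Second, \eqref{eq:normal} gains a term $b_0\one$. This term is orthogonal to $u-u^*$ and is subtracted from $r$, so the infimum in \eqref{eq:cond} also runs over $b_0$.

Third, for the case $p<n$ and for the independence in (a), we need $[\one,X_1,\ldots,X_{n-1}]$ to be nonsingular. Condition on its first row and subtract that row from the others. The remaining block has independent entries in a fixed finite set, with no value of probability above some $q<1$. Such a matrix is singular with probability at most $(\sqrt q+o(1))^{n-1}$ (Bourgain et al., 2010).

Finally, in the linear model, the singular values of $[g,X_S/\tau,\one]$ are still $(1+o(1))\sqrt n$, because $\E|[g,X_S/\tau]^T\one|^2=n(s+1)=o(n^2)$. The lower bound on $k$ therefore holds as before.
\end{proof}

\section{Discussion}\label{sec:disc}

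We showed that uniqueness of the lasso solution extends from continuous to discrete predictors, simultaneously over all tuning parameters, and we found where it ends. For symmetric laws and any response with $H(y)/\log n\to\infty$, the threshold is $\log p\sim H(y)$. For other centered laws we determined its order.

Some questions remain. We do not know the leading constant for skewed laws, or in the linear model when the number of nonzero coefficients grows. We have not treated uncentered predictors without an intercept, or dependent entries. The width of the transition window is also open.

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:hull}}\label{app:hull}

We first show that, for some $K_1=K_1(\nu)$, all $x\in J^n$ and all $w\ne0$,
\begin{equation}\label{eq:depth}
\P(w\cdot\xi\ge w\cdot x)\ge e^{-I(x)}n^{-K_1}.
\end{equation}
Let $L=C_2\log n$, with $C_2$ large. If no positive multiple $\theta$ of $w$ has $I(m(\theta))=I(x)+L$, then $w\cdot\xi$ takes its maximal value with probability at least $e^{-I(x)-L}$, and we are done.

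Otherwise take this $\theta$. Then $\theta\cdot x\le\Lambda(\theta)+I(x)=\theta\cdot m(\theta)-L$. By \eqref{eq:tilt}, it suffices to prove
\[
\P_\theta\big(|\theta\cdot(\xi-m(\theta))|\le L\big)\ge1/n.
\]
By \eqref{eq:facts}, for a suitable $C_3$, the coordinates with $|\theta_i|>C_3\log n$ contribute total variance at most $n^{-2}$. Their sum has modulus at most 1 with probability at least $1/2$.

The other summands are bounded by $2C_3\log n$ and have total variance $\sigma_0^2\le Cn$. If $\sigma_0\le L/4$, their sum lies in $[-L/2,L/2]$ with probability at least $3/4$. If $\sigma_0>L/4$, the Berry--Esseen theorem gives probability at least $(cL-CC_3\log n)/\sigma_0\ge1/\sigma_0$, for large $C_2$. This proves \eqref{eq:depth}.

Take $K_0=K_1+3$. Every closed halfspace meeting $\{I\le h_0\}$ has probability at least $n^3/p$. It therefore misses all the prescribed columns with probability at most $e^{-n^3/3}$. Halfspaces have VC dimension $n+1$, so they cut out at most $e^{Cn^2}$ subsets of $(\mathrm{supp}\,\nu)^n$. A union bound and the separation theorem finish the proof. \qed

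\subsection{Proof of Lemma \ref{lem:grid}}\label{app:grid}

The path $u(t)$ is continuous and piecewise affine. On an open piece where $\cE$ is constant, let $\Pi$ project onto the orthogonal complement of the span of $X_\cE$. Then $\Pi u'=u'$ and $\Pi(ty-u)=0$. Hence
\begin{equation}\label{eq:speed}
u'(t)=\Pi y,\qquad |\Pi y|\le M/t.
\end{equation}

We claim that, over all projections that could arise in this way, the finite values of $\log|\Pi y|$ are covered by $n^{C(\nu)}$ unit intervals. The argument separates scales, in the spirit of Frank and Tardos (1987).

Write $\Pi=I_n-V(V^TV)^{-1}V^T$, where $V$ has independent columns whose entries are atoms of $\nu$. Let $\Delta=\det(V^TV)$. Let $z\in\R^N$ list the monomials of degree at most $2n$ in the atoms, together with their products with the $y_i$. Then $N\le n^{C(\nu)}$. The number $\Delta$ and all coordinates of $\Delta\Pi y$ have the form $w\cdot z$, with $w\in\Z^N$ and $\|w\|_\infty\le W=n^{Cn}$.

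Put $R=(N+1)!\,W^N$. Suppose that $w_0,\ldots,w_N$ are such integer vectors, with $0<|w_{i+1}\cdot z|<|w_i\cdot z|/R$ for each $i$. By Cramer's rule, they satisfy a nontrivial integer relation with coefficients at most $N!\,W^N$. If $i$ is its first nonzero position, then $|w_i\cdot z|\le N\cdot N!\,W^N|w_{i+1}\cdot z|$, a contradiction. So the finite values of $\log|w\cdot z|$ are covered by $N$ intervals of length $\log R$. The claim follows by taking differences and using $\|\Pi y\|_\infty\le|\Pi y|\le\sqrt n\|\Pi y\|_\infty$.

Let the covering intervals be $[l,l+1]$ for $l\in\mathcal L$. By \eqref{eq:speed},
\[
|u'(t)|\le G(t):=\sum_{l\in\mathcal L}e^{l+1}\,1\{t\le Me^{-l}\},\qquad\int_0^\infty G=eM|\mathcal L|.
\]
The function $G$ does not depend on $X$. Let $\cT$ consist of the first times at which $\int_0^tG$ reaches each multiple of $\delta/\sqrt n$. \qed

\subsection{Proof of Lemma \ref{lem:tail}}\label{app:tail}

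Note that $\|v\|_\infty\le C\log n$ by (R3), and that $\theta\cdot(\xi-m(\theta))=\rho Z$.

\smallskip
{\it Part (i).} Split $\theta=\theta'+\theta''$ into the coordinates of modulus at most, and greater than, a constant. Choose this constant so large that $m$ maps the latter coordinates to points at distance at least $c$ from $J_0$. With $x$ as in (R2), we have $\theta\cdot m(\theta)\le\theta\cdot x$. Hence
\[
c|\theta'|^2+c\|\theta''\|_1\le\theta'\cdot x\le C|\theta'|\sqrt h.
\]
Together with \eqref{eq:facts}, this gives
\begin{equation}\label{eq:split}
|\theta'|\le C\sqrt h,\qquad \|\theta''\|_1+|\theta|+h_u\le C|\theta'|\sqrt h\le Ch.
\end{equation}
Since $|\theta|=\rho\sqrt h$ and $\rho\sigma\ge c|\theta'|$, we get $\sigma\ge c$ and $\rho\le C\sqrt h$.

If $h\le C_4\log^2n$, the remaining assertions follow from these bounds. Otherwise, let $G=\{i:|v_i-v_i^*|\le1\}$. Its complement has at most $C\log^2n$ elements, and $|v_{-G}|\le C\log n$. For large $C_4$ we therefore have $|v_G|^2\ge h/2$. As $|v_i|\le C$ on $G$,
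\[
\rho^2h/2\le|\theta_G|^2\le|\theta'|^2+C\rho\|\theta''\|_1\le C(1+\rho)h.
\]
Thus $\rho\le C$, and $|\theta_i|\le C$ on $G$.

\smallskip
{\it Part (ii).} First suppose $h\ge2(K+K_0)\log n$, so that $h_u\ge h/2$. Then \eqref{eq:split} gives $\rho\sigma\ge c\sqrt h\to\infty$. Under $\P_\theta$, the third absolute moments of the summands of $\rho Z$ add up to at most
\[
2\sum_i|\theta_i|^3\Lambda''(\theta_i)\le Ch_u\le C(\rho\sigma)^2.
\]
By the Berry--Esseen theorem, $\P_\theta(1\le\rho Z\le C')\ge1/(\rho\sigma)$ for a large constant $C'$. Now use \eqref{eq:tilt} and $\rho\le C\log n$.

Next suppose $h<2(K+K_0)\log n$. We have $\E_\theta Z=0$ and
\[
\E_\theta Z^4\le3\sigma^4+4\|v\|_\infty^2\sigma^2\le C\sigma^4\log^2n.
\]
H\"older's inequality gives $\E_\theta\max(Z,0)\ge c\sigma/\log n$. The Paley--Zygmund inequality then gives $\P_\theta(Z\ge c/\log n)\ge c/\log^2n$.

For $\kappa=(\log n)^{-1/2}$, \eqref{eq:facts} and $h_u\le C\log n$ give
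\[
\log\E_\theta e^{\kappa\rho Z}=\Lambda((1+\kappa)\theta)-\Lambda(\theta)-\kappa\theta\cdot m(\theta)\le C\kappa^2h_u\le C.
\]
So $\P_\theta(\rho Z>(\log n)^{3/4})=o(\log^{-2}n)$. By \eqref{eq:tilt}, $\P(Z\ge c/\log n)\ge n^{-o(1)}e^{-h_u}$. This suffices because $\sigma\ge c$.

\smallskip
{\it Part (iii).} Let $d>0$ be the distance between two fixed atoms of $\nu$. Esseen's inequality states that any real random variable $Y$ satisfies
\begin{equation}\label{eq:esseen}
\sup_b\P(|Y-b|\le\eta)\le C\eta\int_{|\omega|\le1/\eta}|\phi(\omega)|\,d\omega,\qquad\phi(\omega)=\E e^{2\pi\mathrm{i}\omega Y/d}.
\end{equation}
We apply it to $Y=v\cdot\xi$ under $\P_\theta$. If $\xi_i$ gives masses $q,q'$ to two atoms at distance $d'$, then its factor in $|\phi|$ is at most $\exp\{-cqq'\,\mathrm{dist}(\omega v_id'/d,\Z)^2\}$. We use this in two ways.

First, take the two atoms nearest the endpoint of $J$ toward which $\theta_i$ points, and call their distance $d_i$. For these, $qq'\ge c\Lambda''(\theta_i)$. We follow Hal\'asz (1977) in applying H\"older's inequality, with weights $w_i=v_i^2\Lambda''(\theta_i)/\sigma^2$. For every $L>0$,
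\begin{align*}
\int_{-L}^L|\phi|
&\le\prod_{i:v_i\ne0}\Big(\int_{-L}^L\exp\{-c\sigma^2v_i^{-2}\,\mathrm{dist}(\omega v_id_i/d,\Z)^2\}\,d\omega\Big)^{w_i}\\
&\le\frac{C(1+L\|v\|_\infty)}\sigma.
\end{align*}
Indeed, each period of the $i$th integrand contributes at most $C/\sigma$.

Second, take the two atoms at distance $d$, in the coordinates with $|\theta_i|\le C$. For $\Omega\le|\omega|<D(u)$, part (i) gives $|\phi(\omega)|\le\exp\{-c(\alpha^2-C\log^2n)\}$.

Use the first estimate with $L=\min(\Omega,1/\eta)$, and the second on the rest of the range. Since $\eta\ge n^{-B'}$ and $\sigma\le C\sqrt n$, the second contribution is negligible. We obtain
\[
\P_\theta(|Z|\le\eta)\le C(\log n)\min(1,\eta\Omega)/\sigma.
\]
As $\rho\eta\le1$, \eqref{eq:tilt} completes the proof. \qed

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
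\item Abdalla, P., Vershynin, R. and Zou, G. (2026). Feasibility correction in linear programs. arXiv:2609.36192.
\item Ali, A. and Tibshirani, R. J. (2019). The generalized lasso problem and uniqueness. \emph{Electron. J. Stat.} 13.
\item Bakhshi, M., Ostrowski, J. and Tikhomirov, K. (2024). On the optimal objective value of random linear programs. Preprint.
\item Bourgain, J., Vu, V. and Wood, P. M. (2010). On the singularity probability of discrete random matrices. \emph{J. Funct. Anal.} 258.
\item Brazitikos, S. and Pafis, M. (2026). Many facets in random polytopes from product and log-concave measures. arXiv:2608.26692.
\item Cand\`es, E. and Plan, Y. (2009). Near-ideal model selection by $\ell_1$ minimization. \emph{Ann. Statist.} 37.
\item Dyer, M., F\"uredi, Z. and McDiarmid, C. (1992). Volumes spanned by random points in the hypercube. \emph{Random Structures Algorithms} 3.
\item Ewald, K. and Schneider, U. (2020). On the distribution, model selection properties and uniqueness of the Lasso estimator in low and high dimensions. \emph{Electron. J. Stat.} 14.
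\item Frank, A. and Tardos, \'E. (1987). An application of simultaneous Diophantine approximation in combinatorial optimization. \emph{Combinatorica} 7.
\item Gatzouras, D. and Giannopoulos, A. (2009). Threshold for the volume spanned by random points with independent coordinates. \emph{Israel J. Math.} 169.
\item Hal\'asz, G. (1977). Estimates for the concentration function of combinatorial number theory and probability. \emph{Period. Math. Hungar.} 8.
\item Hayakawa, S., Lyons, T. and Oberhauser, H. (2023). Estimating the probability that a given vector is in the convex hull of a random sample. \emph{Probab. Theory Related Fields} 185.
\item Mendelson, S., Pajor, A. and Tomczak-Jaegermann, N. (2007). Reconstruction and subgaussian operators in asymptotic geometric analysis. \emph{Geom. Funct. Anal.} 17.
\item Mesforush, S. and Parhi, R. (2026). Lasso universality under linearly dependent covariates in the sparse regime. arXiv:2608.08390.
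\item Odlyzko, A. (1988). On subspaces spanned by random selections of $\pm1$ vectors. \emph{J. Combin. Theory Ser. A} 47.
\item Rosset, S., Zhu, J. and Hastie, T. (2004). Boosting as a regularized path to a maximum margin classifier. \emph{J. Mach. Learn. Res.} 5.
\item Rudelson, M. and Vershynin, R. (2008). The Littlewood--Offord problem and invertibility of random matrices. \emph{Adv. Math.} 218.
\item Schneider, U. and Tardivel, P. (2022). The geometry of uniqueness, sparsity and clustering in penalized estimation. \emph{J. Mach. Learn. Res.} 23.
\item Tibshirani, R. J. (2013). The lasso problem and uniqueness. \emph{Electron. J. Stat.} 7. arXiv:1206.0313.
\item Vershynin, R. (2012). Introduction to the non-asymptotic analysis of random matrices. In \emph{Compressed Sensing}, Cambridge University Press.
\item Wainwright, M. (2009). Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso). \emph{IEEE Trans. Inform. Theory} 55.
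\item Zhang, H., Yin, W. and Cheng, L. (2015). Necessary and sufficient conditions of solution uniqueness in 1-norm minimization. \emph{J. Optim. Theory Appl.} 164.
\end{list}}

\end{document}
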